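\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\sl Proof:} }

\begin{document}

\title{Cascades of avoided crossings on a magnetic cylinder:\\
from the classical to the adiabatic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small An electron travels along a slowly varying tube in an axial
magnetic field, and a transverse electric field breaks the rotational
symmetry. If the tube is wide, the electron meets an unbounded number
of avoided crossings, with widths on all exponential scales. We study
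the joint limits of the semiclassical parameter $h$ and the adiabatic
parameter $\eps$, which are known not to commute. They are classified
by the number $s=\lim\frac h2\ln\frac1\eps\in[0,\infty]$. For every
$s$ we prove that an action is conserved up to a separatrix depending
on $s$, where the state splits with the Kruskal--Neishtadt--Henrard
probabilities. For $s>0$ and a typical tube we prove that successive
passages through the separatrix become independent, so that the
Schr\"odinger dynamics converges to a Markov process. This requires a
non-resonance condition, without which it is false. The same results
hold for slowly driven double wells.}
\end{quote}

\section{Introduction}

The angular levels of an electron on a surface of revolution in an
axial magnetic field cross each other many times as the radius
changes, and a perturbation that breaks the symmetry turns the
crossings into avoided ones. Exner and Joye \cite{EJ}, building on
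\cite{HJ}, described the passage of a wave packet through one of them.
Their result can be iterated a fixed number of times. However, a tube
with about $1/h$ relevant levels has about $1/h^2$ avoided crossings,
and the electron meets about $1/h$ of them on its way. Our subject is
the cumulative effect of this cascade as $h\to0$.

The question contains an old difficulty. If the inverse length $\eps$
of the tube tends to zero first, the adiabatic theorem says that the
number of the level is conserved. If the classical limit is taken
first, the action is conserved until the orbit reaches a separatrix,
and it is then redistributed with the probabilities found by Kruskal,
Neishtadt and Henrard \cite{Ne1,He,Ne2}. The two answers are
incompatible, as Berry \cite{Be} observed for a double well; see also
\cite[Sec.~6]{KN}. The rigorous results on the Landau--Zener formula
known to us, such as \cite{Ha,Jo,HJ,FL}, concern a fixed number of
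levels and do not describe what lies between the two limits. Repeated
passages through a separatrix raise a second difficulty, namely
whether their outcomes are independent. In classical mechanics this is
stated as an open question in \cite{Ne2}. It holds if one adds a noise
to the dynamics \cite{BF}.

A picture of the intermediate regime exists in the physics literature.
Stabel and Anglin \cite{SA1,SA2} replace the dynamics by a network of
two-level Landau--Zener transitions. They notice that the transitions
change from adiabatic to diabatic across a narrow \emph{quantum
separatrix}, whose position depends on the speed, and they obtain the
probabilities for one passage from unitarity. Both ideas are used
below. Related descriptions appear in \cite{BS} for quantum annealing
and, numerically, in \cite{QS}. The further replacement of the network
by a master equation is a common assumption \cite{Wi,SA3}. None of
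these works controls the error with respect to the Schr\"odinger
equation.

We prove the following. Each avoided crossing has a width of order
$e^{-S/h}$, where $S$ is a tunnelling action. Put
$s=\lim\frac h2\ln\frac1\eps$. The curve $S=s$ divides the states into
three sectors, and it defines a Markov process $Z$ which conserves an
action in each sector and branches on the curve. For $s=0$ this is the
classical process, and for $s=\infty$ it is the adiabatic motion. Our
first result is that $Z$ describes one passage in \emph{every} joint
limit, with no restriction on the relative size of the parameters
except that the wall of the tube has a small slope. The second and
main result is that for $0<s<\infty$ it describes any number of
passages, provided the tube is stretched in a typical way and a
non-resonance condition holds. No noise acts during the motion: the
stretching is smooth, arbitrarily small and independent of $h$ and
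$\eps$. On the way we derive the network and the master equation with
exponentially small errors.

Independence does not follow from the master equation alone. The
probability that a given level follows a given branch of $Z$ turns out
to be, locally, a quasi-periodic function of the level number, and it
factorizes only after equidistribution on a torus. For a mirror
symmetric tube the frequencies are resonant, and the Markov property
can fail.

We do not treat repeated passages at $s=0$, nor total energies so low
that the electron is turned back. The precise statements need some
notation; they are Theorems \ref{one}, \ref{many} and \ref{well},
together with Proposition \ref{trans}. The technical proofs are
collected in the appendix.

\section{Classical Mechanics}

At the point $x\in[0,1]$ of the axis, the motion around the tube is
governed by
\begin{equation}\label{g}
 g(x,\theta,p_\theta)=\frac{(p_\theta+\phi(x))^2}{2R(x)^2}
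 +w(x)\cos\theta .
\end{equation}
Here $R$ is the radius, $\phi=BR^2/2$ is the flux, and $w/R$ is the
transverse electric field. We use only the following.

\medskip\noindent{\bf H0:} {\it The functions $R>0$, $w>0$ and $\phi$
are smooth.}\medskip

For $\lambda<w$ the set $\{g=\lambda\}$ is a single orbit. For
$\lambda>w$ it consists of the orbit $1$, on which $p_\theta+\phi>0$,
and the orbit $2$. Let $2\pi I_0(x,\lambda)$ be the area of
$\{g\le\lambda\}$. For $\lambda\ge w$ the actions of the two orbits
and the tunnelling action between them are
\begin{equation}
 I_{1,2}=\tfrac12I_0\mp\phi,\qquad
 S=2R\int_0^{\operatorname{arcosh}(\lambda/w)}
 \sqrt{2(\lambda-w\cosh y)}\,dy .
\end{equation}
Thus $I_0=I_1+I_2$. We write $\omega_j=1/\partial_\lambda I_j$, which
here does not depend on $j$, and
\begin{equation}
 D=\partial_\lambda I_1\,\partial_xI_2-
 \partial_\lambda I_2\,\partial_xI_1=2\phi'/\omega_1 .
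\end{equation}
The adiabatic invariance of the action rests on the standard identity
\begin{equation}\label{avg}
 \big\langle\,\partial_x[I_e(x,g(x,\cdot))]\,\big\rangle=0 ,
\end{equation}
where the bracket is the time average over the orbit with action $I_e$.

The function $S$ increases with $\lambda$ from $0$ to $\infty$. For
$0\le s<\infty$ define the separatrix energy $\Sigma_s(x)$ by
$S(x,\Sigma_s(x))=s$, and put $A_e(x)=I_e(x,\Sigma_s(x))$ for
$e=0,1,2$. The three \emph{sectors} and their rates of growth are
\begin{equation}\label{sectors}
 \Gamma_0=(0,A_0),\quad r_0=A_0',\qquad
 \Gamma_j=(A_j,\infty),\quad r_j=-A_j'\quad(j=1,2).
\end{equation}
The rates add up to zero. We define a Markov process $Z_x=(e,J)$, with
$J\in\Gamma_e(x)$, as follows. It is constant until $J=A_e(x)$, an
event which we call a \emph{passage}. Then it jumps to
$(e',A_{e'}(x))$ with probability
\begin{equation}\label{knh}
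 p_{e'}=\frac{r_{e'}^+}{r_0^++r_1^++r_2^+},\qquad r^+=\max(r,0),
\end{equation}
independently of its past. For instance, if $2\phi'>A_0'>0$, a state
coming from the sector $2$ is captured in the sector $0$ with
probability $2A_0'/(A_0'+2\phi')$. For $s=0$ one has
$A_0=8R\sqrt w/\pi$, and this is the classical capture probability.
For $s=\infty$ there is only the sector $\Gamma_0=(0,\infty)$, and $Z$
is constant.

The possible trajectories of $Z$ on $[0,1]$ are called
\emph{branches}. An initial point is \emph{regular} if its branches
have finitely many passages in all, each at a point $0<x<1$ where
$r_0r_1r_2\phi'\ne0$. Regular points form an open set. If
$r_0r_1r_2\phi'$ has finitely many zeros in $(0,1)$, all but finitely
many points are regular.

Consider a branch which visits the sectors $e_0,\dots,e_k$, with
passages at $x_1<\dots<x_k$ and actions $J_0,\dots,J_k$. Then
\begin{equation}
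 \frac{dJ_i}{dJ_0}=\alpha_1\cdots\alpha_i,\qquad
 \alpha_i=\frac{A_{e_i}'(x_i)}{A_{e_{i-1}}'(x_i)} .
\end{equation}
A regular point is \emph{non-resonant} if for each of its branches the
numbers $1,\alpha_1,\alpha_1\alpha_2,\dots,\alpha_1\cdots\alpha_k$ are
rationally independent. Each $\alpha_i$ is a non-constant M\"obius
function of $\phi'(x_i)/A_0'(x_i)$ with rational coefficients. It is
therefore enough that these ratios be algebraically independent. This
is the typical case: $A_0$ depends only on $R^2w$, so it can be varied
independently of $\phi$.

\section{Quantum Mechanics}

Let $g(x)$ also denote the operator on $L^2(S^1)$ obtained from
(\ref{g}) with $p_\theta=-ih\partial_\theta$. Its eigenvalues are
$\lambda_0(x)\le\lambda_1(x)\le\dots$, with normalized eigenvectors
$\Phi_n(x)$. The Hamiltonian of the tube is
\begin{equation}\label{H}
 H=-\frac{\eps^2}2\partial_t^2+g(x(t)),\qquad dt=a(x)\,dx ,
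\end{equation}
where the smooth function $a>0$ describes how the tube is stretched.
Apart from the curvature terms, which we leave out, this is the model
of \cite{EJ} for a tube of radius $R/h$ in a field $hB$, with $t/\eps$
the arc length along a meridian. The slope of the wall is of order
$\eps/h$.

\medskip\noindent{\bf H1:} {\it The parameters run through a sequence
along which $h\to0$, $\eps/h\to0$ and
$\frac h2\ln\frac1\eps\to s\in[0,\infty]$.}\medskip

Levels cross where $2\phi\in h\Z$. Call a point $x$ \emph{admissible}
if $\dist(2\phi(x),h\Z)\ge h^{3/2}$. We exclude crossings at the ends
and tangential crossings.

\medskip\noindent{\bf H2:} {\it The points $0$ and $1$ are admissible.
If $s>0$, then $|\phi'|+\dist(2\phi,h\Z)\ge h^3$ on $[0,1]$.}\medskip

For $\phi>0$ this removes from $N\le1/h\le N+1$ a set of measure
$O(N^{-1/2})$ only. Indeed, by Taylor's formula the values taken by
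$\phi$ on $\{|\phi'|\le N^{-3}\}$ are covered by $O(N^{3/2})$
intervals of length $N^{-3}$.

We shall work with the propagator $U(x)$, $U(0)=1$, of
\begin{equation}\label{one-way}
 i\eps\,\partial_xu=a(x)F(g(x))\,u ,\qquad
 P_{nn'}=|\langle\Phi_{n'}(1),U(1)\Phi_n(0)\rangle|^2 .
\end{equation}
The initial energies $\lambda_n(0)$ stay below a fixed $\Lambda_0$,
and $\Lambda$ is a constant which is large compared with $\Lambda_0$.
The function $F$ is either the identity, or it is smooth,
nondecreasing and constant near $+\infty$, with $F'>0$ up to
$\Lambda+1$. In the first case (\ref{one-way}) is the slowly driven
quantum pendulum. The second case covers the tube, as we show next.

\begin{lem}\label{energy}
If $\Lambda$ is large enough, the part of $U(x)\Phi_n(0)$ in the
spectral subspace $g(x)\ge\Lambda/2$ is $O(h^\infty)$, uniformly in
$x$, $\eps$ and $\lambda_n(0)\le\Lambda_0$.
\end{lem}

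\begin{prop}\label{trans}
Assume H0 and H1, and let $g$ be constant on each side of $[0,1]$. Let
$\mathsf t_{n'n}(E)$ be the transmission amplitudes of $H$, and let
$P^E_{nn'}$ be defined with $F(\lambda)=-\sqrt{2(E-\lambda)}$ for
$\lambda\le\Lambda+1$. For every compact interval
$\mathcal I\subset(\Lambda+2,\infty)$,
\[
 \int_{\mathcal I}\sum_{n'}
 \big||\mathsf t_{n'n}(E)|^2-P^E_{nn'}\big|\,dE=O(h^{1/2}),
\]
uniformly for $\lambda_n(0)\le\Lambda_0$.
\end{prop}

Hence the limits obtained below for $P_{nn'}$ hold also for the
transmission probabilities, in $L^1(\mathcal I)$.

We turn to the spectrum of $g(x)$. The leading term (\ref{gap}) below
is well known, see e.g.\ \cite{SA2}. We need it together with uniform
bounds, in particular near the classical separatrix.

\begin{lem}\label{spec}
(i) On compact subsets of $\{\lambda>w(x)\}$ the eigenvalues, counted
with multiplicity, are given up to $O(h^2)$ by the two families of
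curves $I_j(x,\lambda)=hm_j$, $m_j\in\Z$, $j=1,2$. At admissible $x$
an eigenvector belonging to the family $j$ is microlocalized on the
orbit $j$, up to $o(1)$ in norm.

Let now $s>0$, assume H2 and fix a small $\eta>0$. An intersection
$c=(x_c,\lambda_c)$ of two curves with $\lambda_c\le\Lambda$ and
$S(c)\ge\eta$ is called a crossing. There are $O(h^{-4})$ crossings.

(ii) The crossing with $I_0(c)=hn$ involves $\lambda_{n-1}$ and
$\lambda_n$. For $|x-x_c|\le h^4$ these are at a distance at least
$h/C$ from the other eigenvalues, and
\begin{equation}\label{slope}
 \lambda_n-\lambda_{n-1}=(1+o(1))\,v_c|x-x_c|+O(e^{-\eta/2h}),
\end{equation}
where $v_c=\omega_1\omega_2|D|\ge h^3/C$. On this interval
\begin{equation}\label{gap}
 \min\,(\lambda_n-\lambda_{n-1})=(1+o(1))\,\frac h\pi
 \sqrt{\omega_1\omega_2}\;e^{-S/h}.
\end{equation}
The classical quantities are evaluated at $c$.

(iii) In all other cases, consecutive eigenvalues below $\Lambda-1$
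differ by at least $e^{-\eta'/h}$, where $\eta'\to0$ as $\eta\to0$.
\end{lem}

These three statements are proved in the appendix.

To compare with $Z$ we give each level the \emph{label}
$\ell_n(x)=(e,I_e(x,\lambda_n))$. Here $e=0$ if
$\lambda_n\le\Sigma_s(x)$. Otherwise $e=1$ or $2$, according to the
sign of the expectation of $p_\theta+\phi$ in $\Phi_n$. By Weyl's law
and Lemma \ref{spec}(i), at admissible points the measure
$h\sum_n\delta_{\ell_n(x)}$ tends to the Lebesgue measure on the
sectors. For a compact interval $K$ of regular points in one sector,
and a bounded continuous function $f$, put
\begin{equation}\label{Y}
 Y_h=h\sum_{\ell_n(0)\in K}\sum_{n'}P_{nn'}f(\ell_{n'}(1)),\qquad
 Y=\int_K\E\big[f(Z_1)\,\big|\,Z_0=(e,J)\big]\,dJ .
\end{equation}
Our aim is to show that $Y_h\to Y$.

\section{Quantum Propagation}

We first justify the network of Landau--Zener transitions for $s>0$.
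Choose $\eta$ so that $2\eta<s$ and $3\eta'<s$. From now on $x_c$
denotes the point where $F(\lambda_n)-F(\lambda_{n-1})$ is minimal. By
(\ref{slope}) this moves $x_c$ by an exponentially small amount. The
phases of the $\Phi_n(x)$ are fixed by parallel transport.

A \emph{path} $\gamma$ is a level number $n_\gamma(x)$ which is
constant except at crossings, where it may change to the other level
involved. We write $\lambda_\gamma(x)=\lambda_{n_\gamma(x)}(x)$. Since
$|\lambda_n'|\le C(\lambda_n+C)$, paths starting below $\Lambda_0$
stay below $\Lambda/2$.

\begin{prop}\label{net}
Assume H0--H2 with $s>0$. There are unitary $2\times2$ matrices $M_c$,
indexed by the two levels of the crossing $c$, whose off-diagonal
entries have the modulus $e^{-z_c/2}$ with
\begin{equation}\label{z}
 z_c=(1+o(1))\,\frac{a\,F'}{2\pi|D|}\,\frac{h^2}{\eps}\,e^{-2S/h}
 \,\Big|_c\,,
\end{equation}
such that
\begin{equation}\label{paths}
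 U(1)\Phi_n(0)=\sum_{n_\gamma(0)=n}M_\gamma\,
 e^{-\frac i\eps\int_0^1aF(\lambda_\gamma)dx}\,
 \Phi_{n_\gamma(1)}(1)+O(\eps^{1/6}).
\end{equation}
Here $M_\gamma$ is the product of the entries of the $M_c$ along
$\gamma$. The formula remains true with the same $M_c$ if $a$ is
replaced by $a+\zeta$, where $\|\zeta\|_{C^2}\le\eps^{4/5}$.
\end{prop}

The proof is in the appendix. It applies equally to any interval with
admissible ends.

Next we show that labels are conserved inside the sectors, for every
$s$. Let $\rho$ project onto the levels with $\ell_n(0)\in K$, and put
\[
 \rho(x)=U(x)\rho\,U(x)^*,\qquad
 \mu_x=h\sum_n\langle\Phi_n(x),\rho(x)\Phi_n(x)\rangle\,
 \delta_{\ell_n(x)} .
\]
Thus $Y_h=\mu_1(f)$. By Lemma \ref{energy} only bounded energies
matter.

\begin{lem}\label{cons}
Assume H0--H2. Let $y<y'$ be admissible points, which may depend on
$h$ and converge. Let $\beta$ be a smooth function on the sector $e$
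whose support is a compact subset of $\Gamma_e(x)$, at energies below
$\Lambda-1$, for all $x$ between the two limits, ends included. Then
$\mu_{y'}(\beta)-\mu_y(\beta)\to0$.
\end{lem}

\pf Let $s>0$. Near the support of $\beta$ the difference $S-s$ stays
away from zero. If $e=0$, the matrices $M_c$ there are diagonal up to
exponentially small errors, by (\ref{z}), so the level number is
conserved. If $e=1,2$ they are off-diagonal up to such errors, so the
state follows a curve $I_e=hm_e$. In both cases the evolution maps
eigenvectors bijectively to eigenvectors and preserves the labels, up
to $o(1)$.

Let $s=0$. We use a quantum version of Kasuga's averaging argument
\cite{Ka}, with the semiclassical calculus of \cite{Zw}. For any
smooth family $B(x)$,
\begin{equation}\label{heis}
 \frac d{dx}\tr\rho(x)B=\tr\rho(x)
 \Big(\partial_xB+\frac{ia}\eps[F(g),B]\Big).
\end{equation}
Since $0\le\rho(x)\le1$, there are a subsequence and a function
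$0\le\varrho(x,\theta,p_\theta)\le1$ with
$2\pi h\int\tr\rho(x)\mathrm{Op}_h(b)\,dx\to\int\varrho\,b$ for all
$b\in C_0^\infty$. Apply (\ref{heis}) to $\mathrm{Op}_h(b)$, multiply
by $\eps$ and integrate. Since $\eps/h\to0$, we get
$\int\varrho\,aF'(g)\{g,b\}=0$. So $\varrho$ is constant on almost
every orbit below $\Lambda$.

Now take $B=\chi_e\,\beta(I_e(x,g(x)))$. Here $\chi_0=1$, while
$\chi_1=1-\chi_2$ is a smooth function of $p_\theta+\phi$ that rises
from $0$ to $1$ on $[-\kappa,\kappa]$, with $\kappa$ small. For $e=0$
the commutator in (\ref{heis}) vanishes. For $e=1,2$ the relevant
eigenvalues exceed $w$ by a fixed amount. The eigenvalue equation then
shows that the Fourier coefficients $u_l$ of $\Phi_n$ satisfy
\[
 |u_l|\le\frac{|u_{l-1}|+|u_{l+1}|}{2+1/C}
 \qquad\text{for }|hl+\phi|\le2\kappa .
\]
By iteration they are $O(e^{-1/Ch})$ for
$|hl+\phi|\le\frac32\kappa$. Hence $(g-\lambda_n)\chi_e\Phi_n$ is
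exponentially small. As $F$ is Lipschitz, so is
$(F(g)-F(\lambda_n))\chi_e\Phi_n$, and therefore so is $[F(g),B]$ in
the trace norm. Because $s=0$, the commutator term in (\ref{heis}) is
negligible in spite of the factor $1/\eps$.

The increment of $h\tr\rho(x)B$ from $y$ to $y'$ thus tends to the
integral of $(2\pi)^{-1}\varrho\,\chi_e\,\beta'\,\partial_x[I_e(x,g)]$,
which vanishes by (\ref{avg}). At admissible points
$h\tr\rho(x)B=\mu_x(\beta)+o(1)$ by Lemma \ref{spec}(i). \ep

The splitting in one passage now follows from unitarity, as proposed
in \cite{SA1}.

\begin{thm}\label{one}
Assume H0--H2, with any $s\in[0,\infty]$ and any smooth $a>0$. If the
branches starting in $K$ have at most one passage, then $Y_h\to Y$.
\end{thm}

\pf At admissible points, every limit of $\mu_x$ has the total mass
$|K|$, by Lemma \ref{energy}. Its density is at most $1$, because
$\rho(x)\le1$. If there is no passage, Lemma \ref{cons} gives the
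result.

Otherwise the passages fill an interval $X$ with $K=A_e(X)$, on which
$r_0,r_1,r_2$ and $\phi'$ have constant signs. Choose admissible
points $y<y'$ just before and just after $X$, and pass to a
subsequence along which the measures converge. By Lemma \ref{cons} the
limit of $\mu_y$ is the Lebesgue measure on $K$. Consider a label at
$y'$ which belongs to none of the intervals $A_{e'}([y,y'])$ with
$r_{e'}>0$. It has been inside its sector throughout $[y,y']$, and it
is not in $K$. By the same lemma such labels carry no mass. If $y,y'$
are close to $X$, the remaining labels have no further passage, so
their masses are conserved up to $x=1$. Letting $[y,y']$ shrink to
$X$, we find that the limit of $\mu_1$ is supported in the intervals
$A_{e'}(X)$ with $r_{e'}>0$.

If two sectors grow, these intervals have the total length
$\int_X|r_e|=|K|$. The density must then equal $1$ on both, and this
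is the rule (\ref{knh}). If only one sector grows, we apply the
statement about the support to all subintervals of $K$. It shows that
the limit is the image of the Lebesgue measure under
$A_{e'}\circ A_e^{-1}$. \ep

\noindent{\bf Remark:} In the last case the density drops below $1$.
The bound $\rho(x)\le1$ then no longer determines the outcome of a
later passage, and a different argument is needed.

\section{Propagation Through Repeated Passages}

In this section we assume H0--H2 with $0<s<\infty$. A \emph{typical}
stretching is
\begin{equation}\label{a}
 a(x)=a_0(x)+\kappa\sum_{k\ge0}e^{-\ln^2(k+2)}\,\xi_k\cos\pi kx ,
\end{equation}
where $a_0>0$ is smooth, $\kappa>0$ is arbitrarily small, and the
$\xi_k$ are independent and uniform on $[-1,1]$. These functions are
smooth and positive, with uniform bounds, and they do not depend on
$h$ or $\eps$. The process $Z$ does not depend on $a$.

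As a tool we use $\zeta=\sum_{k\le N}\zeta_k\cos\pi kx$, where
$N=h^{-20}$ and the $\zeta_k$ are centered Gaussian variables with
standard deviation $\eps^{9/10}$, independent of each other and of
$a$. Outside an event of probability $O(\eps)$, which we disregard,
$\|\zeta\|_{C^2}\le\eps^{4/5}$. The laws of $a$ and $a+\zeta$ differ
in total variation by at most
\begin{equation}\label{tv}
 CN\eps^{9/10}e^{\ln^2(N+2)}=O(\eps^{1/2}).
\end{equation}
So we may replace $a$ by $a+\zeta$ and average over $\zeta$ first. By
Proposition \ref{net} this affects only the phases in (\ref{paths}).

\begin{lem}\label{phase}
Let $\gamma\ne\gamma'$ be paths with the same initial level and the
same final level, which first separate at $x_c$. Put
$\Delta=F(\lambda_\gamma)-F(\lambda_{\gamma'})$. Then
\[
 \Big|\E_\zeta\exp\Big(\frac i\eps\int_0^1\zeta\Delta\,dx\Big)\Big|
 \le\exp(-\eps^{-1/6}).
\]
The same holds if we add to $\Delta$ the corresponding difference for
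two other paths which coincide on $[0,x_c+h^4]$.
\end{lem}

\pf By (\ref{slope}), $|\Delta|\ge h^7/C$ for
$h^4/2\le x-x_c\le 3h^4/4$, so $\|\Delta\|_2^2\ge h^{18}/C$. The
function $\Delta$ has bounded variation, uniformly in $h$, because its
jumps are exponentially small. Its cosine coefficients
$\Delta_k=\int\Delta\cos\pi kx\,dx$ are thus $O(1/k)$, and
$\sum_{k\le N}\Delta_k^2\ge h^{18}/C$. The expectation equals
$\exp(-\frac12\eps^{-1/5}\sum_{k\le N}\Delta_k^2)$. \ep

There are at most $\exp(Ch^{-4})$ paths, and $\eps$ is exponentially
small. So the sum of all interference terms is negligible, and we
obtain the master equation.

\begin{prop}\label{master}
For the stretching (\ref{a}),
\[
 \E\,P_{nn'}=\E\sum_{\gamma:\,n\to n'}|M_\gamma|^2+O(\eps^{1/6}).
\]
\end{prop}

The numbers $|M_\gamma|^2$ are the path probabilities of a random walk
which changes its level at $c$ with probability $e^{-z_c}$. We now fix
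$a$ and study this walk near a passage.

Since $D\ne0$ there, $\mathbf m=(m_1,m_2)=(I_1,I_2)/h$ are local
coordinates, and the crossings form the lattice $\Z^2$. For $D>0$ the
walker moves either with $m_1$ fixed and $m_2$ increasing, or with
$m_2$ fixed and $m_1$ decreasing. For $D<0$ the directions are
reversed. It goes straight at $c$ with probability $e^{-z_c}$, and
otherwise it turns. With $s_h=\frac h2\ln(h^2/\eps)\to s$, formula
(\ref{z}) reads
\begin{equation}\label{lnz}
 \ln z_c=\frac2h\,(s_h-S(c))+\ln\frac{aF'}{2\pi|D|}+o(1).
\end{equation}
On bounded parts of the lattice, $\ln z_c$ therefore approaches an
affine function $y(\mathbf m)$ with the gradient
$-2\,\partial S/\partial(I_1,I_2)$. The curve $S=s_h$ becomes a line
$y=y_*$. The \emph{model walk} is the walk on all of $\Z^2$ with
$z=e^{y}$.

A \emph{track} of type $j=1,2$ and number $m\in\Z$ is the line
$m_j=m$. A track of type $0$ and number $m\in\Z+\frac12$ is the
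staircase around the line $m_1+m_2=m$. By Lemma \ref{spec}(ii), it is
followed by a walker who stays on the level $m-\frac12$. Since
$r_0r_1r_2\ne0$, the function $y$ has a nonzero mean slope along every
track. Each track has a \emph{stable half}, on which $y\to-\infty$ for
the types $1,2$ and $y\to+\infty$ for the type $0$. This half lies in
the sector $e$ given by the type. It is incoming if $r_e<0$ and
outgoing if $r_e>0$.

Suppose that the walker arrives on the track $(e,m)$ and leaves on the
track $(e',m')$. Let $\mathbf m^*\in\R^2$ be the point where the line
of the first track meets $y=y_*$. The \emph{shift} $d$ is $m'$ minus
the value of $m_1$, $m_2$ or $m_1+m_2$ at $\mathbf m^*$, for $e'=1,2$
or $0$ respectively.

\begin{lem}\label{lattice}
For every $\delta>0$ there is an $L$ with the following property. With
probability at least $1-\delta$, the model walk follows the incoming
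track up to the disc $|\mathbf m-\mathbf m^*|\le L$, makes at most
$CL$ further steps, and then follows an outgoing track for ever. The
probability of leaving on $(e',m')$ is $T_{ee'}(d)$, where $T_{ee'}$
is continuous and
\begin{equation}\label{intT}
 \int_\R T_{ee'}(d)\,dd=p_{e'} .
\end{equation}
\end{lem}

\pf On a stable half, the probabilities of leaving the track at the
sites with $|y|>l$ add up to $O(e^{-l})$. Fix $l_0$ for which this sum
is at most $\frac12$. Outside the strip $|y|\le l_0$ the walker is
always on a stable half. To each of its states we assign a route:
follow that half, and on entering the strip take an outgoing track and
stay on it. Inside the strip both choices have probabilities bounded
below. So every route is followed for ever with a probability bounded
below, and the number of deviations from the successive routes has a
geometric tail. A route has $O(l)$ steps in $|y|\le l$, and it is left
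outside this strip with probability $O(e^{-l})$. This proves the first
statement, uniformly in $\mathbf m^*$.

Lattice translations act transitively on the pairs of tracks of two
given different types, and $d$ fixes the position of the line $y=y_*$
relative to such a pair. So the probability depends only on $d$. It is
a uniformly convergent sum of continuous path probabilities.

If only the sector $e'$ grows, then $\sum_{j\in\Z}T_{ee'}(d+j)=1$ for
all $d$, and the integral is $1=p_{e'}$. Otherwise $e$ is the only
shrinking sector. The probability of a path does not change when the
path is reversed, and the first statement applies to the reversed walk
as well. Hence the probabilities of all paths ending on a given
outgoing track add up to $1$. Increasing $m$ by one decreases $d$ by
$\alpha=A_{e'}'/A_e'$, so $\sum_{j\in\Z}T_{ee'}(d-\alpha j)=1$ for all
$d$. Integration over a period gives
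$\int T_{ee'}=|\alpha|=r_{e'}/|r_e|=p_{e'}$. \ep

For a branch with $k$ passages, let $T_1,\dots,T_k$ be the
corresponding functions. On the torus $\R^k/\Z^k$ define
\begin{equation}\label{Psi}
 \Psi(\sigma)=\sum_{d_i\in\sigma_i+\Z}\ \prod_{i=1}^k
 T_i(d_i-\alpha_id_{i-1}),\qquad d_0=0 .
\end{equation}
The sum converges uniformly, so $\Psi$ is continuous. By (\ref{intT}),
its integral is the probability that $Z$ follows the branch. Let
$J_i^h(J_0)$ be the actions along the branch, computed with $s_h$ in
place of $s$. They converge to $J_i$ together with their derivatives.
Put $\nu_i=\frac12$ if $e_i=0$, and $\nu_i=0$ otherwise.

\begin{prop}\label{level}
Let the walk start on the track $(e_0,m_0)$, where $hm_0\to J$ and
$(e_0,J)$ is regular. Then it follows a given branch with probability
\begin{equation}\label{qp}
 \Psi(\sigma)+o(1),\qquad \sigma_i=\nu_i-J_i^h(hm_0)/h .
\end{equation}
Moreover, for each $\delta>0$ and small $h$ there is a set
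$\mathcal G$ of at most $C_\delta$ paths, with total probability at
least $1-\delta$, which leave their tracks only within $o(1)$ of the
passage points and end at labels within $o(1)$ of the ends of the
branches. The constant $C_\delta$ is uniform for $J\in K$.
\end{prop}

\pf Away from the passages $|S-s|$ is bounded below along the
branches, and the probability of leaving a track is exponentially
small by (\ref{z}). Near a passage, the track meets $S=s_h$
transversally. By (\ref{lnz}) the probabilities of leaving it more
than $L$ steps away from this point add up to $O(e^{-L/C})$. Within
$L$ steps, the transition probabilities differ by $o(1)$ from those of
the model walk. Applying Lemma \ref{lattice} to the passages one after
the other, we obtain $\mathcal G$.

Let $m^{(i)}$ be the number of the track after the $i$-th passage, and
put $d_i=m^{(i)}-J_i^h(hm_0)/h\in\sigma_i+\Z$. On $\mathcal G$ the
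$d_i$ are bounded. By Taylor's formula for the map
$J_{i-1}^h\mapsto J_i^h$, the shift at the $i$-th passage is
$d_i-\alpha_id_{i-1}+o(1)$. Summing over the $m^{(i)}$ and letting
$\delta\to0$ gives (\ref{qp}). \ep

We can now prove the main result.

\begin{thm}\label{many}
Assume H0--H2 with $0<s<\infty$, and let $a$ be given by (\ref{a}).
Let $K$ be a compact interval of regular points, almost all of them
non-resonant. Then, whatever the number of passages,
\[
 \E\,|Y_h-Y|\to0 .
\]
In particular, $Y_h$ is close to $Y$ for all stretchings outside a set
whose probability tends to zero.
\end{thm}

\pf By (\ref{tv}) and dominated convergence it suffices to show, for
each fixed $a$, that $\E_\zeta|Y_h(a+\zeta)-Y|\to0$. Let $\psi_n$ be
the sum in (\ref{paths}) for $a+\zeta$. It is a unit vector. Let
$\psi_n^{\mathcal G}$ be the part of the sum coming from the set
$\mathcal G$ of Proposition \ref{level}. By Lemma \ref{phase},
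$\E_\zeta\|\psi_n-\psi_n^{\mathcal G}\|^2\le\delta+o(1)$. Hence
\[
 \E_\zeta\Big|Y_h-h\sum_{\ell_n(0)\in K}X_n\Big|\le C\sqrt\delta+o(1),
 \quad
 X_n=\sum_{n'}f(\ell_{n'}(1))\,
 |\langle\Phi_{n'}(1),\psi_n^{\mathcal G}\rangle|^2 .
\]
The $X_n$ are bounded by a constant depending on $\delta$. We estimate
the variance and the mean of $h\sum X_n$.

Let the labels of $n$ and $\tilde n$ tend to points $J,\tilde J\in K$
which have no passage point in common. The product $X_nX_{\tilde n}$
is a sum of boundedly many terms, indexed by two pairs of paths
$(\gamma,\gamma')$ and $(\tilde\gamma,\tilde\gamma')$. If at least one
pair is not diagonal, consider the pair which separates first. The
other pair then coincides for a further distance bounded below, so the
term is negligible by Lemma \ref{phase}. Thus the covariance of $X_n$
and $X_{\tilde n}$ tends to zero. The passage points are strictly
monotone functions of the initial action, so the pairs $(J,\tilde J)$
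which we have excluded form a null set. The variance of $h\sum X_n$
therefore tends to zero.

By Lemma \ref{phase} and Proposition \ref{level}, $\E_\zeta X_n$
equals the sum over the branches of $\Psi(\sigma)f(e_k,J_k)$, up to
$O(\delta)+o(1)$. When $m_0$ increases by a bounded integer $j$, the
point $\sigma$ moves by
\[
 -j\,(\alpha_1,\ \alpha_1\alpha_2,\ \dots,\ \alpha_1\cdots\alpha_k)
 +o(1).
\]
If $J$ is non-resonant, this translation of the torus is uniquely
ergodic. The average of $\Psi(\sigma)$ over $M$ consecutive values of
$m_0$ then tends to $\int\Psi$, when first $h\to0$ and then
$M\to\infty$, whatever the starting point. Replacing the terms of
$h\sum\E_\zeta X_n$ by such averages changes the sum by $O(Mh)$.
Dominated convergence in $J$ gives
$h\sum\E_\zeta X_n=Y+O(\delta)+o(1)$. Finally let $\delta\to0$. \ep

\noindent{\bf Remark:} Non-resonance cannot be dropped. Suppose that
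$g(1-x)=g(x)$, and that the states of $K\subset\Gamma_1(0)$ enter the
sector $0$ at $x_1$ and leave it at $1-x_1$. On the branch which
returns to the sector $1$ we have $\alpha_1\alpha_2=1$. Take
$\phi'(x_1)>0$ small, with $A_0'(x_1)>0$ fixed. Then $Z$ returns to the
sector $1$ with probability $A_1'/A_0'$, which is close to $\frac12$.
On the other hand, each step of the model walk increases $y$ by about
$\omega_1\partial_\lambda S\,A_0'/2\phi'$, which is large. For all but
a small fraction of the initial levels, the walker thus meets no
crossing with a moderate $|y|$. It almost certainly goes straight
where $y<0$ and turns where $y>0$, and it retraces this path in the
second half of the tube. So the electron returns to the sector $1$
with probability close to $1$. That the walk becomes deterministic for
large steps was noted in \cite{SA3}.

\section{Double Wells}

The pendulum enters the proofs only through Lemma \ref{spec} and the
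cutoffs $\chi_e$. We can therefore treat the example of \cite{Be} as
well. Let $g(x)=-\frac{h^2}2\partial_\theta^2+W(x,\theta)$ on
$L^2(\R)$. Now $I_1,I_2$ are the actions in the two wells, and
$S=\int\sqrt{2(W-\lambda)}\,d\theta$ is taken across the barrier.

\medskip\noindent{\bf H3:} {\it $W$ is smooth and equals $\theta^2$
for large $|\theta|$. Each $W(x,\cdot)$ has exactly three critical
points, all non-degenerate. Let $W_*(x)$ be the higher minimum. Then
$D\ne0$ for $\lambda\ge W_*$ below the barrier, and at $x=0,1$ the
ratio $\omega_1/\omega_2$ is irrational for almost all such
$\lambda$.}\medskip

The condition on $D$ holds if the potential is being tilted, that is,
if $\partial_x\partial_\theta W>0$ on the convex hull of the two
wells. The sectors are now $\Gamma_j=(0,A_j)$ and
$\Gamma_0=(A_0,\infty)$, and the signs of the $r_e$ in (\ref{sectors})
are reversed. A level below $\Sigma_s$ is labelled by the well which
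carries most of its mass. The factor $\phi'$ is omitted in the
definition of regular points.

\begin{thm}\label{well}
Theorems \ref{one} and \ref{many} hold with H3 in place of H0 and H2,
provided $s<\min_xS(x,W_*(x))$.
\end{thm}

\pf We recall two known results. By \cite{HR}, the eigenvalues $E_j$
of a single well satisfy $I_j\in h(\Z+\frac12)+O(h^2)$, uniformly down
to the minimum, and the same rule holds for $I_0$ above the barrier.
By \cite{HS}, the eigenvalues of $g$ below the barrier are
exponentially close to the $E_j$. Moreover, if $|E_1-E_2|\le Ch^4$,
the two eigenvalues are, up to $O(e^{-3S/2h})$, those of a symmetric
matrix with the diagonal $E_1,E_2$. Its off-diagonal entry is
$\frac{h^2}2(1+o(1))$ times the Wronskian of the two single-well
eigenfunctions under the barrier, up to sign.

Under the barrier these eigenfunctions are
$(\omega_j/2\pi|p_\theta|)^{1/2}e^{-\int|p_\theta|/h}(1+o(1))$, with
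the integral taken from the turning point \cite{Ol}. This gives
(\ref{gap}). Near $W_*$ we have only the upper bound
$e^{-(S-o(1))/h}$, which suffices because $S>s$ there. The
Feynman--Hellmann formula gives $E_j'=-\omega_j\partial_xI_j+o(1)$,
and hence (\ref{slope}), with $x_c$ the point where $E_1=E_2$.

It remains to check Lemma \ref{spec}(iii) near the top of the barrier.
We argue as in the appendix. Two eigenfunctions whose eigenvalues
differ by $\delta$ have a Wronskian of at most $2\delta/h^2$. On an
interval slightly larger than the hull of the allowed region, the
transfer matrices are bounded by $e^{\eta''/h}$ with $\eta''$ small.
If $\delta\le e^{-C\eta''/h}$, the two eigenfunctions are almost
proportional on this interval, which contradicts their orthogonality.

In Lemma \ref{cons} we take for $\chi_1=1-\chi_2$ a function of
$(x,\theta)$ which varies only under the barrier, and we use the
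exponential decay of the eigenfunctions there. In Section 5 all
$\nu_i$ equal $\frac12$.

Finally, call a level exceptional at $x$ if it is within $h^{3/2}$ of
a level of the other well. A point is now admissible if only $o(1/h)$
levels are exceptional. The points $0,1$ are admissible by
equidistribution, because $dI_2/dI_1=\omega_1/\omega_2$. Every
interval contains admissible points, because $D\ne0$ implies that a
given level is exceptional on a set of measure $O(h^{1/2})$. We
discard the exceptional initial levels. A crossing cut off by the
final point is given its actual unitary two-level propagator as $M_c$,
which affects only exceptional levels. Since the transition
probabilities are doubly stochastic, these levels contribute $o(1)$ to
$\mu_x$ and $Y_h$. \ep

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{energy}:} Choose $C_0$ with
$|\partial_xg|\le C_0(g+C_0)$ for the symbol. Let
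$\psi_1,\psi_2,\dots$ be smooth nondecreasing functions which rise
from $0$ to $1$ between $\Lambda_0+C_0+1$ and $\Lambda_0+C_0+2$, with
$\psi_{k+1}=1$ near the support of $\psi_k$. The operator
$B_k=\psi_k(e^{-C_0x}(g(x)+C_0))$ commutes with $F(g)$. Its derivative
$\partial_xB_k$ has a nonpositive principal symbol and is
microlocalized where the symbol of $B_{k+1}$ equals $1$. The sharp
G{\aa}rding inequality gives $\partial_xB_k\le ChB_{k+1}+O(h^\infty)$.
The expectations of the $B_k$ vanish at $x=0$, so
\[
 \sup_x\langle B_k\rangle\le Ch\sup_x\langle B_{k+1}\rangle
 +O(h^\infty).
\]
By iteration $\langle B_1\rangle=O(h^\infty)$. \ep

\noindent{\bf Proof of Proposition \ref{trans}:} Put $k=-F(g)$ and
$u=U\Phi_n(0)$, so that $\eps\dot u=iku$, where the dot is
$\partial_t$. Let $\chi$ be smooth, equal to $1$ below $\Lambda$ and
to $0$ above $\Lambda+1$. Put $b=\chi(g)k^{-1/2}$ and $\psi=bu$. Since
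$bk^2=2(E-g)b$,
\[
 2(H-E)\psi=-\eps^2\ddot b\,u-i\eps\,(2\dot bk+b\dot k)\,u .
\]
The principal symbol of $2\dot bk+b\dot k$ is
$2k^{1/2}\partial_t[\chi(g)]$, which vanishes below $\Lambda$. By
Lemma \ref{energy}, $\|(H-E)\psi\|=O(\eps h)$. This error is supported
in the part of the tube over $[0,1]$, whose indicator function we call
$\mathbf 1$.

To the left, $\psi$ is the incoming wave of unit flux in the channel
$n$. To the right it is outgoing, with the amplitudes
$\tilde{\mathsf t}_{n'}=\chi(\lambda_{n'})
\langle\Phi_{n'}(1),U(1)\Phi_n(0)\rangle$. Let $\psi^-_{n'}$ be the
scattering solution of $H$ whose only outgoing wave is the one of unit
flux in the right channel $n'$. Green's formula gives
\[
 \eps\,|\mathsf t_{n'n}-\tilde{\mathsf t}_{n'}|
 =|\langle\psi^-_{n'},(H-E)\psi\rangle|
 \le C\eps h\,\|\mathbf 1\psi^-_{n'}\| .
\]
By the eigenfunction expansion,
\[
 \int_{\mathcal I}\sum_{n'}\|\mathbf 1\psi^-_{n'}\|^2\,dE
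 \le2\pi\eps\,\|\mathbf 1\,1_{\mathcal I}(H)\|_{HS}^2\le C/h .
\]
The last step uses the ellipticity of $H$ and the bound
$\|\mathbf 1(1-\eps^2\partial_t^2-h^2\partial_\theta^2)^{-1}\|_{HS}^2
\le C/\eps h$. Thus
$\int_{\mathcal I}\sum_{n'}|\mathsf t_{n'n}-\tilde{\mathsf t}_{n'}|^2dE
=O(h)$. The claim follows from the Cauchy--Schwarz inequality and
Lemma \ref{energy}. \ep

\noindent{\bf Proof of Lemma \ref{spec}:} Put $q=2R^2w$ and
$\mu=2R^2\lambda$. Then $\lambda$ is an eigenvalue if and only if
\begin{equation}\label{mathieu}
 -h^2u''+q\cos\theta\;u=\mu u
\end{equation}
has the Floquet multiplier $e^{2\pi i\phi/h}$. With $\theta=\pi+iy$
the equation becomes $h^2V''=QV$, where $Q=\mu+q\cosh y$. In the
variable $e^{y/2}$ it has a singular point of rank one at infinity. By
\cite[Ch.~7]{Ol} there is a solution, entire in $y$ and $\mu$, with
\begin{equation}\label{rec}
 V(y)\sim e^{-y/4}\exp\big(-\sqrt{2q}\,e^{y/2}/h\big),\qquad
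 \operatorname{Re}y\to+\infty,\quad|\operatorname{Im}y|\le2\pi ,
\end{equation}
and this relation may be differentiated. For $\mu>-q$ there is no
turning point on $[0,\infty)$. The Liouville--Green approximation
\cite[Ch.~6]{Ol} gives, locally uniformly,
\[
 V(0)=\Big(\frac q{2Q(0)}\Big)^{1/4}e^{G/h}(1+O(h)),\qquad
 \frac{hV'(0)}{V(0)}=-\sqrt{Q(0)}+O(h),
\]
where $G=\lim_{L\to\infty}\big(\int_0^L\sqrt Q\,dy-\sqrt{2q}\,e^{L/2}\big)$.
For $\mu\ge q$, move the contour to $[0,i\pi]\cup(i\pi+\R_+)$ and take
the real part. Only the piece of the horizontal line on which $Q>0$
contributes, and we get $2G=S$.

Let $u(\theta)=V(i(\pi-\theta))$. For real $\theta$ and $\mu$, its
conjugate $\bar u$ corresponds to $V(-y)$, and $u(\theta+2\pi)$
corresponds to $V(y-2\pi i)$. Write
$u(\theta+2\pi)=\mathsf a\,u+\mathsf b\,\bar u$. Then
$|\mathsf a|^2-|\mathsf b|^2=1$. By (\ref{rec}) the Wronskian of
$V(y)$ and $V(y-2\pi i)$ has the modulus $\sqrt{2q}/h$, and therefore
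\begin{equation}\label{tau}
 \tau:=|\mathsf b|=\frac{\sqrt{2q}/h}{2|V(0)V'(0)|}
 =e^{-2G/h}(1+O(h)).
\end{equation}
This is uniform across the classical separatrix $\mu=q$. Since
$\tau>0$, the monodromy matrix is not scalar, and the eigenvalues are
simple.

Let $\mu$ stay in a compact subset of $(q,\infty)$. The Cauchy data of
$u$ at $\pi$ are those of the right-moving WKB solution, up to $O(h)$.
So $\mathsf a=e^{i\pi I_0/h}(1+O(h))$. The same holds for complex
$\mu$ within a distance $h$, and we can apply Cauchy's estimate. Thus
\[
 \mathsf a=\sqrt{1+\tau^2}\,e^{i\vartheta},\qquad
 \vartheta=\frac{\pi I_0}h+O(h),\qquad
 \partial_\lambda\vartheta=\frac{2\pi}{h\omega_1}+O(1).
\]
The eigenvalue condition is
$\sqrt{1+\tau^2}\cos\vartheta=\cos(2\pi\phi/h)$, and it implies
\begin{equation}\label{quant}
 \sin^2\vartheta=\frac{\tau^2+\sin^2(2\pi\phi/h)}{1+\tau^2}.
\end{equation}
The point $\vartheta=\pi n$ lies in a gap of (\ref{mathieu}). Counting
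the zeros of the WKB solutions shows that it is the $n$-th gap, which
separates $\lambda_{n-1}$ from $\lambda_n$. Hence there is exactly one
eigenvalue between two consecutive such points. It satisfies
$\vartheta=\pm2\pi\phi/h+O(\tau)$ modulo $2\pi$, which is the first
part of (i). The second part follows because the WKB solution on the
orbit $j$ gives a quasimode with an error $O(h^2)$, while at
admissible points the eigenvalues are $h^{3/2}/C$ apart.

At a crossing $2\phi(x_c)\in h\Z$, so $|\phi'(x_c)|\ge h^3$ by H2. The
different $x_c$ are thus $h^3/C$ apart, which bounds the number of
crossings. For $|x-x_c|\le h^4$ we have
$\phi(x)-\phi(x_c)=\phi'(x_c)(x-x_c)(1+O(h))$. Then (\ref{tau}) and
(\ref{quant}) give
\[
 \lambda_n-\lambda_{n-1}=(1+o(1))\,\frac{h\omega_1}\pi
 \Big(e^{-2S(c)/h}+\big(2\pi\phi'(x_c)(x-x_c)/h\big)^2\Big)^{1/2},
\]
which proves (ii). Outside these intervals H2 implies
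$\dist(2\phi,h\Z)\ge h^8$, so by (\ref{quant}) the spacing is at least
$h^8/C$. Below $w$ and away from it, the spacing is at least $h/C$ by
the Bohr--Sommerfeld rule \cite{HR}.

There remains the region $|\lambda-w|\le C\eta$, where we use an
argument in the spirit of \cite{KS}. The transfer matrices for
$(u,hu')$ over parts of a period are bounded by $N=e^{\eta''/h}$, with
$\eta''=C\eta^{1/4}$. This follows from Gronwall's lemma on
$|\theta|\le\eta^{1/4}$ and from the WKB approximation elsewhere.
Suppose that two eigenvalues $\lambda,\lambda'$ differ by
$\delta\le N^{-C}$. The solution at $\lambda$ which has the Cauchy
data of the second eigenfunction is within $O(\delta N^4)$ of that
eigenfunction. So the solutions at $\lambda$ have an almost
orthonormal basis on which the translation by $2\pi$ acts as a scalar,
up to $O(\delta N^5)$. Hence $\tau=O(\delta N^{C})$. But $G$ is
continuous and vanishes at $\mu=q$, so (\ref{tau}) gives the lower
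bound on $\delta$ stated in (iii). \ep

\noindent{\bf Proof of Proposition \ref{net}:} Since $s>0$, powers of
$1/h$ are negligible compared with powers of $1/\eps$. Around each
crossing we take the \emph{inner interval} $|x-x_c|\le\eps^{2/5}$. A
level between two consecutive inner intervals in which it takes part,
or between such an interval and an end, is called a \emph{bond}.

Consider first a crossing, in the variable $t$ with $t=0$ at $x_c$. By
Lemma \ref{spec}(ii) the two eigenvectors span a space with a smooth
orthonormal frame, whose first two derivatives are $O(h^{-1})$ and
$O(h^{-2})$. Expand the traceless part of $F(g)$ in this frame in
Pauli matrices, with the coefficient vector $\mathbf b(t)\in\R^3$.
Then $2|\mathbf b|=F(\lambda_n)-F(\lambda_{n-1})$ and
$\ddot{\mathbf b}=O(h^{-2})$. Since $|\mathbf b|$ is minimal at $0$,
we have $\mathbf b(0)\perp\dot{\mathbf b}(0)$. Comparing Taylor's
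formula at $t=h^{10}$ with (\ref{slope}), and using (\ref{gap}), we
find
\begin{equation}\label{b}
 2|\dot{\mathbf b}(0)|=(1+o(1))\frac{F'v_c}a,\qquad
 2|\mathbf b(0)|=(1+o(1))\frac{F'h}\pi\sqrt{\omega_1\omega_2}\,
 e^{-S/h}.
\end{equation}
We also get $|\mathbf b|\ge h^3|x-x_c|/C$ on the interval of Lemma
\ref{spec}(ii), from Taylor's formula for $|t|\le h^{10}$ and from
(\ref{slope}) beyond.

On the inner interval, neglecting the derivative of the frame changes
the solution by $O(\eps^{2/5}/h)$. Replacing $\mathbf b$ by
$\mathbf b(0)+t\dot{\mathbf b}(0)$ changes the solution and the
dynamical phases by $O(h^{-2}\eps^{6/5}/\eps)$, and the eigenvectors
at the ends by $O(h^{-C}\eps^{2/5})$. What remains is the model solved
by Zener \cite{Ze}. Write its propagator in the eigenbasis, with the
dynamical phases counted from $t=0$ removed. It has a limit as the
ends go to $\mp\infty$, with the transition probability
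\[
 \exp\big(-\pi|\mathbf b(0)|^2/\eps|\dot{\mathbf b}(0)|\big)
 =:e^{-z_c}.
\]
By (\ref{b}) this gives (\ref{z}). One integration by parts shows that
the limit is attained at the ends of the inner interval up to
$O(\eps/|\dot{\mathbf b}(0)|\eps^{4/5})$. After adjusting the phases
of the eigenvectors we obtain $M_c$, with a total error
$O(h^{-C}\eps^{1/5})$. Replacing $a$ by $a+\zeta$ changes the
two-level propagator and the dynamical phases on the inner interval by
$O(\eps^{4/5}\eps^{2/5}/\eps)$. So the same $M_c$ can be used.

On a bond $[y,y']$ we use the usual adiabatic estimate \cite{JRS}. If
$\delta(x)\le1$ is a lower bound for the distance from $\lambda_n$ to
the other eigenvalues, then
\begin{multline*}
 \big\|U(y')U(y)^*\Phi_n(y)
 -e^{-\frac i\eps\int_y^{y'}aF(\lambda_n)}\Phi_n(y')\big\|\\
 \le C\eps\Big(\delta(y)^{-2}+\delta(y')^{-2}
 +\int_y^{y'}\delta^{-3}dx\Big).
\end{multline*}
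The constant does not depend on $h$ or $\zeta$, because two
derivatives of $(F(g)+i)^{-1}$ and of $a+\zeta$ are uniformly bounded.
By the lower bound on $|\mathbf b|$ and Lemma \ref{spec}(iii), the
right-hand side is
$O(h^{-C}\eps^{1/5}+\eps e^{3\eta'/h})=O(h^{-C}\eps^{1/5})$.

Attach to each bond the exact solution which equals $\Phi_n$ at its
left end. We have shown that the solution attached to a bond entering
a crossing is, up to $O(h^{-C}\eps^{1/5})$, a combination of those
attached to the two bonds leaving it. The coefficients are the entries
of $M_c$ times the dynamical phases. Substitute these relations in the
order of increasing $x_c$. Each substitution acts unitarily on the
vector of coefficients, so the errors only add up. There are
$O(h^{-4})$ of them, and (\ref{paths}) follows. \ep

\begin{thebibliography}{99}\small

\bibitem{BS} V. Bapst, G. Semerjian: On quantum mean-field models and
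their quantum annealing, {\em J. Stat. Mech.} (2012), P06007.

\bibitem{Be} M.V. Berry: The adiabatic limit and the semiclassical
limit, {\em J. Phys. A} {\bf 17} (1984), 1225--1233.

\bibitem{BF} M. Brin, M. Freidlin: On stochastic behavior of perturbed
Hamiltonian systems, {\em Ergodic Theory Dynam. Systems} {\bf 20}
(2000), 55--76.

\bibitem{EJ} P. Exner, A. Joye: Avoided crossings in mesoscopic
systems: electron propagation on a non-uniform magnetic cylinder,
{\em J. Math. Phys.} {\bf 42} (2001), 4707--4738.

\bibitem{FL} C. Fermanian Kammerer, C. Lasser: An Egorov theorem for
avoided crossings of eigenvalue surfaces, {\em Commun. Math. Phys.}
{\bf 353} (2017), 1011--1057.

\bibitem{Ha} G.A. Hagedorn: Proof of the Landau--Zener formula in an
adiabatic limit with small eigenvalue gaps, {\em Commun. Math. Phys.}
{\bf 136} (1991), 433--449.

\bibitem{HJ} G.A. Hagedorn, A. Joye: Landau--Zener transitions through
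small electronic eigenvalue gaps in the Born--Oppenheimer
approximation, {\em Ann. Inst. H. Poincar\'e A} {\bf 68} (1998),
85--134.

\bibitem{HR} B. Helffer, D. Robert: Puits de potentiel
g\'en\'eralis\'es et asymptotique semi-classique, {\em Ann. Inst. H.
Poincar\'e A} {\bf 41} (1984), 291--331.

\bibitem{HS} B. Helffer, J. Sj\"ostrand: Multiple wells in the
semi-classical limit I, {\em Commun. Partial Differential Equations}
{\bf 9} (1984), 337--408.

\bibitem{He} J. Henrard: Capture into resonance: an extension of the
use of adiabatic invariants, {\em Celestial Mech.} {\bf 27} (1982),
3--22.

\bibitem{JRS} S. Jansen, M.-B. Ruskai, R. Seiler: Bounds for the
adiabatic approximation with applications to quantum computation,
{\em J. Math. Phys.} {\bf 48} (2007), 102111.

\bibitem{Jo} A. Joye: Proof of the Landau--Zener formula,
{\em Asymptotic Anal.} {\bf 9} (1994), 209--258.

\bibitem{Ka} T. Kasuga: On the adiabatic theorem for the Hamiltonian
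system of differential equations in the classical mechanics I--III,
{\em Proc. Japan Acad.} {\bf 37} (1961), 366--382.

\bibitem{KS} W. Kirsch, B. Simon: Universal lower bounds on eigenvalue
splittings for one dimensional Schr\"odinger operators,
{\em Commun. Math. Phys.} {\bf 97} (1985), 453--460.

\bibitem{KN} S.B. Kuksin, A.I. Neishtadt: On quantum averaging,
quantum KAM and quantum diffusion, arXiv:1208.4819.

\bibitem{Ne1} A.I. Neishtadt: Passage through a separatrix in a
resonance problem with a slowly-varying parameter, {\em J. Appl. Math.
Mech.} {\bf 39} (1975), 594--605.

\bibitem{Ne2} A.I. Neishtadt: Averaging method for systems with
separatrix crossing, {\em Nonlinearity} {\bf 30} (2017);
arXiv:1705.04347.

\bibitem{Ol} F.W.J. Olver: {\em Asymptotics and Special Functions},
Academic Press, New York 1974.

\bibitem{QS} A.C. Quillen, N. Skerrett, D.R. Sowinski, A.S. Miakhel:
Notions of adiabatic drift in the quantized Harper model,
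{\em Phys. Rev. A} {\bf 112} (2025), 042226.

\bibitem{SA1} P. Stabel, J.R. Anglin: Dynamical change under slowly
changing conditions: the quantum Kruskal--Neishtadt--Henrard theorem,
{\em New J. Phys.} {\bf 24} (2022), 113052.

\bibitem{SA2} P. Stabel, J.R. Anglin: Quantum dynamical transitions
when the corresponding classical phase space has a separatrix:
extension of the QKNH theorem beyond double wells, arXiv:2611.25299.

\bibitem{SA3} P. Stabel, J.R. Anglin: Entropy production from crossing
a quantum separatrix, arXiv:2611.26737.

\bibitem{Wi} M. Wilkinson: Statistical aspects of dissipation by
Landau--Zener transitions, {\em J. Phys. A} {\bf 21} (1988),
4021--4037.

\bibitem{Ze} C. Zener: Non-adiabatic crossing of energy levels,
{\em Proc. Roy. Soc. London A} {\bf 137} (1932), 696--702.

\bibitem{Zw} M. Zworski: {\em Semiclassical Analysis}, American
Mathematical Society, Providence 2012.

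\end{thebibliography}

\end{document}
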